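# THE CONVERSE OF THE MORITA THEOREM FOR OPERADS

Claude

*Autonomous unpublished manuscript*

## §0. Introduction and summary.

**(0.1) Rings and operads.** Morita's theorem [Mo] has two halves. If a right module $E$ over a ring $R$ is a progenerator, that is, a finitely generated projective generator, then $E\otimes_R-$ is an equivalence from $R$–Mod to $\operatorname{End}_R(E)$–Mod. Conversely, every equivalence $R\text{–Mod}\to S\text{–Mod}$ has this form, where $E$ is the image of $R$ and $S\cong\operatorname{End}_R(E)$.

Kapranov and Manin [KM] proved the first half for operads over a field $k$, in the case of free modules. They attach to a $(\mathcal Q,\mathcal P)$–bimodule $M$ the functor
$$f_M:\mathcal P\text{–Alg}\to\mathcal Q\text{–Alg},\qquad f_M(A)=M\circ_{\mathcal P}\langle A\rangle .$$
Their Theorem 1.9.1 says that $f_M$ is an equivalence when $M=\mathcal P^{\oplus d}$ and $\mathcal Q=\operatorname{Op\,End}_{\mathcal P}(M)=\operatorname{Mat}(d,\mathcal P)$. They left open the problem of finding necessary conditions for two operads to have equivalent categories of algebras. We show that the full analog of Morita's theorem holds for all $k$–linear operads if and only if $k$ is not algebraic over a finite field.

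**(0.2) The results.** An abstract category does not remember the base field. We therefore regard $k$–linear operads as *additive operads*, that is, operads in abelian groups. This does not change their algebras.

Call a right $\mathcal P$–module $M$ a *progenerator* if $M$ is a direct summand of some $\mathcal P^{\oplus d}$ and $\mathcal P$ is a direct summand of some $M^{\oplus d'}$. A progenerator and an isomorphism of additive operads $\alpha:\mathcal Q\to\operatorname{Op\,End}_{\mathcal P}(M)$ give an equivalence $\alpha^*f_M:\mathcal P\text{–Alg}\to\mathcal Q\text{–Alg}$, see (1.2.1). Functors isomorphic to these are called *standard equivalences*.

Call $\mathcal P$ *unital* if it satisfies an identity $\sum_i\mu_i(x,c_i)=x$ with finitely many $\mu_i\in\mathcal P(2)$, $c_i\in\mathcal P(0)$. The operads $\mathcal Com$ and $\mathcal Ass$ of [KM] are examples.

**(0.2.1) Theorem.** *Let $\mathcal P$ be a $k$–linear operad and $\mathcal Q$ any additive operad. Assume one of the following:*

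*(a) $k$ is not algebraic over a finite field (for instance, $\operatorname{char}k=0$);*

*(b) $k$ is infinite and $\mathcal P$ is unital;*

*(c) $k$ is infinite and $\mathcal P$ is finitely presented;*

*(d) $\mathcal P(0)=0$.*

*Then $\mathcal P$–Alg and $\mathcal Q$–Alg are equivalent if and only if $\mathcal Q\cong\operatorname{Op\,End}_{\mathcal P}(M)$ for a progenerator $M$. In cases (a) and (b), every equivalence is standard and determines the pair $(M,\alpha)$ up to isomorphism.*

No condition is imposed on the equivalence. It always induces an equivalence $\mathcal P(1)\text{–Mod}\to\mathcal Q(1)\text{–Mod}$, see (1.4). If $\mathcal Q$ and this induced functor are $k$–linear, then so is the isomorphism of operads which we construct.

The conditions on $k$ in (a), (b) and (c) are all optimal.

**(0.2.2) Theorem.** *Let $k$ be algebraic over a finite field. There are $k$–linear operads $\mathcal P,\mathcal Q$ with isomorphic categories of algebras such that $\mathcal Q$ is not isomorphic, even additively, to $\operatorname{Op\,End}_{\mathcal P}(M)$ for any progenerator $M$. If $k$ is finite, both can be chosen unital and finitely presented. There is also a $k$–linear operad $\mathcal T$ with $\mathcal T(0)=0$ such that $\mathcal T$–Alg has a non–standard autoequivalence.*

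For functors given by bimodules the answer is the same over all fields.

**(0.2.3) Theorem.** *Let $\mathcal P,\mathcal Q$ be operads over any field and $M$ a $(\mathcal Q,\mathcal P)$–bimodule. Then $f_M$ is an equivalence if and only if $M$ is a progenerator and $\mathcal Q\to\operatorname{Op\,End}_{\mathcal P}(M)$ is an isomorphism.*

An equivalence $F$ puts two forgetful functors, $A\mapsto A$ and $A\mapsto FA$, on one category. Their additions need not agree. We compare them in three steps.

(i) The nilpotent filtration of an algebra is categorical. Together with Morita's theorem for rings, this produces $M$ and identifies the two operads in positive arities.

(ii) Over an infinite field, a formal power series identifies the two forgetful functors, with all their operations of positive arity, on nilpotent algebras.

(iii) Every operation of arity at least two annihilates all but finitely many terms of this series. This is the main point. A scalar of infinite order then forces the series to terminate.

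**(0.3) Earlier work.** Stanculescu [St] extended the theorem of [KM] and gave a cyclic version of it. We claim no novelty for the sufficiency in (0.2.1) and (0.2.3). Caviglia and Gutiérrez [CG] determined which *morphisms* of operads in sets induce equivalences of categories of algebras. Equivalences of arbitrary varieties were described by Dukarm [Du] and McKenzie [Mc] by means of matrix powers and idempotent terms. These terms may be nonlinear, and the description determines the algebraic theory but not the operad; §3 shows that the difference is real.

Step (i) uses the known description of commutators by cosmash products, cf. [RVV]. It is an elementary analog of recovering a reduced operad in spectra from the Goodwillie derivatives of the identity, see [Cl], [BH], and [Mal] for related Morita theory. Step (ii) is Poincaré's linearization argument, carried out with the power series of Lazard [La] and Fresse [F1]. For particular varieties, such as Lie, associative or Jordan algebras, the automorphisms of the category of free algebras were found in [MPP], [PZ], [Ts]. Homogeneity with respect to scalars is used in that theory too, see [Ts].

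**(0.4) Plan of the paper.** In §1 we construct the standard equivalences and reduce to an equivalence which is the identity on $\mathcal P(1)$–modules. In §2 we linearize it and prove Theorems 0.2.1 and 0.2.3. The counterexamples are in §3.

## §1. Progenerators and the tangent equivalence.

**(1.1) Notation.** We write $\mathcal P[x_1,\dots,x_n]$ for the free algebra over an additive operad $\mathcal P$. By the Yoneda lemma, its elements are the natural maps of sets $A^n\to A$, $A\in\mathcal P$–Alg. It is graded by the degree in each variable, and its multilinear component is $\mathcal P(n)$. In particular, an element of $\mathcal P(n)$ is determined by its action on algebras.

A $k$–linear structure on $\mathcal P$ is the same as a ring homomorphism $k\to\mathcal P(1)$ such that
$$p\circ_i\lambda=\lambda\circ p\qquad(\lambda\in k,\ p\in\mathcal P(n),\ 1\le i\le n).\tag{1.1.1}$$
So an additive morphism of $k$–linear operads is $k$–linear as soon as it is so in arity one.

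**(1.2) Standard equivalences.** Let $\mathcal P$ be $k$–linear and $R=\mathcal P(1)$. By [KM, 1.8.3], the endomorphism operad of $\mathcal P^{\oplus d}$ is $\mathcal T=\operatorname{Mat}(d,\mathcal P)$, and $\mathcal T(1)$ is the ring of $d\times d$ matrices over $R$. Hence the progenerators are the modules
$$M=E\otimes_R\mathcal P,\qquad E=eR^d,$$
where $e\in\mathcal T(1)$ is a *full* idempotent. This means that
$$1=\sum_i a_ib_i,\qquad a_i\in\mathcal T(1)e,\quad b_i\in e\mathcal T(1).$$
We write $\mathcal P^E$ for $\operatorname{Op\,End}_{\mathcal P}(M)$. It is the operad $e\mathcal Te$ formed by the operations $e\circ t(e,\dots,e)$, $t\in\mathcal T(n)$. We have $f_M(A)=E\otimes_RA=eA^d$.

**(1.2.1) Proposition.** *For a progenerator $M$, the functor $f_M:\mathcal P\text{–Alg}\to\mathcal P^E\text{–Alg}$ is an equivalence.*

**Proof.** We first show that $A\mapsto eA$ is an equivalence $\mathcal T\text{–Alg}\to e\mathcal Te\text{–Alg}$. Given an $e\mathcal Te$–algebra $B$, put $\widetilde B=\mathcal T(1)e\otimes_{e\mathcal T(1)e}B$ and
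$$t(r_1\otimes y_1,\dots,r_n\otimes y_n)=\sum_i a_i\otimes\bigl(b_i\circ t(r_1,\dots,r_n)\bigr)(y_1,\dots,y_n).$$
Substituting one such expression into another and using $\sum a_ib_i=1$ shows that $\widetilde B$ is a $\mathcal T$–algebra. The same identity shows that the usual bijections $B\to e\widetilde B$, $y\mapsto e\otimes y$, and $\widetilde{eA}\to A$, $r\otimes y\mapsto ry$, are homomorphisms.

Applied to the matrix unit $e_{11}$, this shows that $A\mapsto A^d$ is an equivalence $\mathcal P\text{–Alg}\to\mathcal T\text{–Alg}$. The functor $f_M$ is its composition with the equivalence defined by $e$. ∎

**(1.2.2) Lemma.** *(a) If $\mathcal P$ is unital, so is $\mathcal P^E$.*

*(b) Let $k$ be algebraic over a finite field. If $\mathcal P=k\otimes_{k_0}\mathcal P_0$ with $k_0$ finite and $\mathcal P_0$ finitely generated, then $\mathcal P^E$ is also of this form.*

**Proof.** (a) The operations $\nu(-,c)$, with $\nu\in\mathcal T(2)$ and $c\in\mathcal T(0)$, span a two–sided ideal of $\mathcal T(1)$. It contains $e_{11}$, hence also $e$. If $e=\sum_j\nu_j(-,c_j)$, then
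$$e=\sum_{i,j}\bigl(e\circ\nu_j(e,a_i)\bigr)(-,b_ic_j).$$

(b) Enlarge $k_0$ so that $e,a_i,b_i$ belong to the finitely generated operad $\mathcal T_0=\operatorname{Mat}(d,\mathcal P_0)$. Insert $\sum a_ib_i$ on each inner edge of a tree of generators. This shows that $e\mathcal T_0e$ is generated by the finitely many operations $s\circ t(r_1,\dots,r_n)$, where $t$ is a generator or $1$, $s\in\{e,b_i\}$ and $r_j\in\{e,a_i\}$. ∎

**(1.3) Removing the constants.** Let $\mathcal P_+$ be the part of $\mathcal P$ of positive arity. The initial $\mathcal P$–algebra is $\mathcal P(0)$. An *augmentation* of $A$ is a homomorphism $A\to\mathcal P(0)$.

**(1.3.1) Lemma.** *Taking the kernel of the augmentation is an equivalence from augmented $\mathcal P$–algebras to $\mathcal P_+$–algebras.*

**Proof.** An augmented algebra splits as $\mathcal P(0)\oplus X$. Expand $p(c_1+y_1,\dots,c_n+y_n)$, where $c_i\in\mathcal P(0)$ and $y_i\in X$. Each term other than $p(c_1,\dots,c_n)$ is an operation of $\mathcal P_+$ applied to some of the $y_i$. Thus the functor is fully faithful. The same expansion shows that an ideal of a free $\mathcal P_+$–algebra is an ideal of the free $\mathcal P$–algebra on the same generators. This gives essential surjectivity. ∎

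An equivalence $F:\mathcal P\text{–Alg}\to\mathcal Q\text{–Alg}$ preserves the initial object. It therefore induces an equivalence $F_+:\mathcal P_+\text{–Alg}\to\mathcal Q_+\text{–Alg}$.

**(1.4) The nilpotent filtration.** For a $\mathcal P_+$–algebra $X$, let $X^{(n)}$ be the ideal spanned by the values of operations of arity $\ge n$. Call $X$ *nilpotent* if some $X^{(n)}$ is zero.

**(1.4.1) Lemma.** *The functor $F_+$ preserves short exact sequences and takes the subobject $X^{(n)}\subset X$ to $(F_+X)^{(n)}\subset F_+X$.*

**Proof.** Surjections are the regular epimorphisms. So $F_+$ preserves surjections and images, as well as kernels, intersections and coproducts.

Let $Y$ be the coproduct of $n$ copies of $X$. Let $\pi_i$ be its endomorphism which kills the $i$th copy and fixes the others. The $\pi_i$ are commuting idempotents, so $\bigcap\ker\pi_i$ is the image of the additive map $\prod(1-\pi_i)$. Now $Y$ is spanned by elements $p(y_1,\dots,y_m)$ with each $y_j$ in one of the copies. The map $\prod(1-\pi_i)$ fixes such an element if all copies occur, and kills it otherwise. Hence $X^{(n)}$ is the image of $\bigcap\ker\pi_i$ under the codiagonal $Y\to X$. This description is preserved by $F_+$. ∎

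The algebras with $X^{(2)}=0$ are just the $R$–modules. So $F_+$ restricts to the *tangent equivalence*
$$F_1:\mathcal P(1)\text{–Mod}\to\mathcal Q(1)\text{–Mod}.$$
By Morita's theorem, $F_1\cong E\otimes_R-$ for a progenerator $E$, and $\mathcal Q(1)\cong\mathcal P^E(1)$.

Replace $\mathcal P$ by $\mathcal P^E$, and compose $F$ with an inverse of the equivalence (1.2.1). Then $\mathcal Q(1)$ is identified with $\mathcal P(1)$, and $F_1$ with the identity functor. We call such an $F$ *normalized*.

## §2. Linearization of an equivalence.

In (2.1)–(2.3), $F$ is a normalized equivalence and $R=\mathcal P(1)=\mathcal Q(1)$.

**(2.1) Polynomial and formal maps.** Consider the set–valued functors $U(X)=X$ and $W(X)=F_+X$ on $\mathcal P_+$–Alg. A *polynomial map* is a natural transformation between finite products of $U$ and $W$. A *formal map* is a natural transformation between their restrictions to nilpotent algebras. All these maps preserve zero. On $R$–modules we have $U=W$, and the restriction of a formal map to modules is called its *tangent map*.

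Polynomial maps $U^n\to U$ are the elements of $\mathcal P_+[x_1,\dots,x_n]$. Formal maps $U^n\to U$ are the power series $g=g_1+g_2+\cdots$, where $g_j$ is homogeneous of degree $j$. Composition is substitution, and $g_1$ is the tangent map. Two series agree in degrees $\le r$ exactly when they agree on all $X$ with $X^{(r+1)}=0$. By (1.4.1), the same statements hold for $W$ and $\mathcal Q_+$.

**(2.1.1) Lemma.** *(a) There are polynomial maps $\varphi:U\to W$ and $\psi:W\to U$ tangent to the identity. Every formal map $h:U\to W$ tangent to the identity has a formal inverse.*

*(b) For some $m$ there are polynomial maps $\iota:W\to U^m$ and $\rho:U^m\to W$ with $\rho\iota=\mathrm{id}$.*

**Proof.** (a) The surjection $\mathcal P_+[x]\to R$ gives a surjection $W(\mathcal P_+[x])\to W(R)=R$. Any preimage of $1$ defines $\varphi$. By symmetry we get $\psi$. The composites $\psi h$ and $h\psi$ are series with linear term $x$, so they can be inverted degree by degree.

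(b) The functor $W$ is representable and preserves filtered colimits and surjections. Its representing algebra is therefore finitely generated and projective, hence a retract of some $\mathcal P_+[x_1,\dots,x_m]$. ∎

**(2.2) Formal linearization.** Let $h:U\to W$ be a formal map tangent to the identity. For a series $f$ over $\mathcal Q_+$, define a series over $\mathcal P_+$ by
$$f^h(x_1,\dots,x_n)=h^{-1}f(hx_1,\dots,hx_n).$$
For $q\in\mathcal Q(n)$, $n\ge1$, let $\alpha_h(q)\in\mathcal P(n)$ be the multilinear component of $q^h$.

**(2.2.1) Proposition.** *The map $\alpha_h:\mathcal Q_+\to\mathcal P_+$ is an isomorphism of additive operads, and is the identity in arity one.*

**Proof.** Let $I_{\mathcal P}(n)$ be the set of series in $x_1,\dots,x_n$ which vanish when any one variable is set to zero. The part of degree $\le n$ of such a series is its multilinear component. Thus $\mathcal P(n)$ is the quotient of $I_{\mathcal P}(n)$ by the relation of agreeing in degrees $\le n$. The operad structure is induced by substitution and permutation of variables.

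The map $f\mapsto f^h$ is a bijection $I_{\mathcal Q}(n)\to I_{\mathcal P}(n)$. It commutes with substitution and permutation, and it preserves and reflects agreement in degrees $\le n$. So $\alpha_h$ is an isomorphism of operads in sets.

Since $h$ is tangent to the identity, $\alpha_h$ is the identity on $R$, and $(x+y)^h$ has linear part $x+y$. Hence, for $q,q'\in\mathcal Q(n)$, the series $(q+q')^h$ and $q^h+q'^h$ differ only in degrees $\ge2n$. This proves additivity. ∎

In particular, $k\to R=\mathcal Q(1)$ satisfies (1.1.1). We give $\mathcal Q$ the resulting $k$–linear structure.

**(2.2.2) Proposition.** *If $k$ is infinite, $h$ can be chosen so that $(x+y)^h=x+y$ and $q^h=\alpha_h(q)$ for all $q\in\mathcal Q(n)$, $n\ge1$.*

**Proof.** Start with $h=\varphi$. The series $(\lambda x)^h$, $\lambda\in k$, commute under composition. Suppose that, for some $n\ge2$ and all $\lambda$,
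$$(\lambda x)^h=\lambda x+s_\lambda+(\text{terms of degree}>n),$$
with $s_\lambda$ homogeneous of degree $n$. Commutativity gives $(\mu^n-\mu)s_\lambda=(\lambda^n-\lambda)s_\mu$. Choosing $\mu$ with $\mu^n\ne\mu$, we get $s_\lambda=(\lambda^n-\lambda)s$ with $s$ independent of $\lambda$.

Replacing $h$ by $h\circ(x+s)$ changes $s_\lambda$ to $s_\lambda+\lambda s-\lambda^ns=0$. It does not change $h$ on algebras with $X^{(n)}=0$. Repeating this for $n=2,3,\dots$, we obtain a formal map $h$ with $(\lambda x)^h=\lambda x$ for all $\lambda$.

If $f$ is homogeneous of degree $r$, it follows that $f^h(\lambda x_1,\dots,\lambda x_n)=\lambda^rf^h(x_1,\dots,x_n)$. As $k$ is infinite, $f^h$ is homogeneous of degree $r$. Apply this to $x+y$ and to $q$. ∎

**(2.3) The tail of the linearization.** Let $k$ be infinite and fix $h$ as in (2.2.2). Then $f\mapsto f^h$ maps polynomials over $\mathcal Q_+$ bijectively onto polynomials over $\mathcal P_+$.

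For series over $\mathcal P_+$, write $g\equiv g'$ if $g-g'$ is a polynomial. Let $\delta(y)$ be a series in finitely many variables $y$. Call it *almost polynomial* if
$$p(\delta(y),x_2,\dots,x_n)\equiv0\qquad\text{for all }p\in\mathcal P(n),\ n\ge2,$$
and *null* if all these series are zero.

The first condition says that, for each $p$, we have $p(\delta_j(y),x_2,\dots,x_n)=0$ for large $j$. Such identities survive substitution, and the symmetric group action gives them for every input of $p$. So an operation of arity $\ge2$ applied to almost polynomial series gives a polynomial. Therefore
$$g(\delta^1,\dots,\delta^r)\equiv g_1(\delta^1,\dots,\delta^r)\tag{2.3.1}$$
whenever $g$ is a polynomial and the $\delta^i$ are almost polynomial.

**(2.3.2) Lemma.** *The series $\gamma=h^{-1}\rho$ and the $m$ coordinates of $u=\iota h$ are almost polynomial.*

**Proof.** Let $p\in\mathcal P(n)$, $n\ge2$, and let $g,g'$ be one–variable series with linear term $x$. Consider
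$$g\bigl(p(\delta(y),g'(x_2),\dots,g'(x_n))\bigr).\tag{$*$}$$
The nonlinear terms of $g$ contribute only terms of degree $\ge2$ in $x_2$. Hence the part of $(*)$ of degree one in each of $x_2,\dots,x_n$ is $p(\delta(y),x_2,\dots,x_n)$. It suffices to find $g,g'$ for which $(*)$ is a polynomial.

For $\delta=\gamma$, take $g=\psi h$ and $g'=h^{-1}\varphi$, and write $p=q^h$. Then $(*)$ equals $\psi(q(\rho y,\varphi x_2,\dots,\varphi x_n))$, a composite of polynomial maps.

For $\delta=\iota^ih$, where $\iota^i$ is a coordinate of $\iota$, take $g=h^{-1}\varphi$ and $g'=\psi h$. Then $(*)$ equals $f^h$ for the polynomial map $f:W^n\to W$ given by
$$f(w_1,\dots,w_n)=\varphi\bigl(p(\iota^iw_1,\psi w_2,\dots,\psi w_n)\bigr).$$
So it is again a polynomial. ∎

The tangent maps of $\rho$ and $\iota$ are a row $a$ and a column $b$ over $R$, with $ab=1$. Put
$$v=au=x+v_2+v_3+\cdots.$$
This series in one variable is almost polynomial by (2.3.2).

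**(2.3.3) Lemma.** *We have $u\equiv bv$. For every polynomial $g$ over $\mathcal P_+$,*
$$v(g(x_1,\dots,x_n))\equiv g_1(v(x_1),\dots,v(x_n)).$$

**Proof.** Write $g=f^h$ with $f$ a polynomial. The polynomial map $\tau=\iota f(\rho,\dots,\rho):U^{mn}\to U^m$ has linear part $b\,g_1(a-,\dots,a-)$. Since $\rho u=h$, formula (2.3.1) gives
$$u(g(x_1,\dots,x_n))=\tau(u(x_1),\dots,u(x_n))\equiv b\,g_1(v(x_1),\dots,v(x_n)).$$
Taking $g=x$ gives the first assertion. Multiplying by $a$ gives the second. ∎

**(2.3.4) Proposition.** *Suppose that $z=\sum_{j>N}v_j$ is null for some $N\ge1$. Then $H=h\circ(x-z)$ extends to a natural bijection $A\to FA$ defined for all $\mathcal P$–algebras $A$. For $f\in\mathcal Q_+[x_1,\dots,x_n]$, the series $f^H$ is a polynomial, and this bijection carries its action on $A$ to the action of $f$ on $FA$.*

**Proof.** Since $z$ is null, $g(x\pm z)=g(x)\pm g_1(z)$ for every series $g$. Hence $x+z$ is inverse to $x-z$, and $\iota H=u-bz\equiv0$. So $H=\rho(\iota H)$ is the restriction of a polynomial map, which we also denote by $H$.

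The series $\gamma'=H^{-1}\rho=\gamma+z(\gamma)$ is almost polynomial, because $z(\gamma)$ is null. The polynomial $\psi H$ has linear term $x$. By (2.3.1),
$$\gamma'\equiv(\psi H)(\gamma')=\psi\rho\equiv0 .$$
Thus $H^{-1}=\gamma'\iota$ is the restriction of a polynomial map $H'$.

We now restore the constants. By the Yoneda lemma, $H$ is an element of $F_+(\mathcal P_+[x])\subset F(\mathcal P[x])$. It therefore defines a natural map $A\to FA$ on $\mathcal P$–Alg, which restricts to the original $H$ on kernels of augmentations. The same construction for $F^{-1}$ extends $H'$ to a natural map $FA\to A$.

The natural operation $H'f(Hx_1,\dots,Hx_n)$ on $\mathcal P$–algebras is determined by its value on the generators of $\mathcal P[x_1,\dots,x_n]$. These lie in the augmentation kernel $\mathcal P_+[x_1,\dots,x_n]$. So the value is a polynomial which coincides, as a series, with $f^H$. For $f=x$ this gives $H'H=\mathrm{id}$. The symmetric argument gives $HH'=\mathrm{id}$. ∎

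**(2.4) Proof of Theorem 0.2.1.** Sufficiency is (1.2.1). For necessity, normalize the given equivalence $F$ as in (1.4). We shall construct an isomorphism $\mathcal Q\to\mathcal P$ which is the identity in arity one. By (1.1), this also proves the remark on $k$–linearity following the theorem.

*Case (d).* The initial algebra is terminal, so $\mathcal Q(0)=0$ as well. Apply (2.2.1) with $h=\varphi$.

*Cases (a) and (b).* We claim that $v$ is a polynomial. In case (a), choose $t\in k^\times$ which is not a root of unity. Lemma 2.3.3 for $g=tx$ gives $(t^j-t)v_j=0$ for large $j$, so $v_j=0$. In case (b), the operad $\mathcal P$ is still unital after normalization, by (1.2.2). For large $j$, all $\mu_i(v_j(x),y)$ vanish. Substituting $y=c_i$ and summing gives $v_j=0$.

So (2.3.4) applies with $z=0$. Identify $FA$ with $A$ by means of $H$. By (2.2.2), the two additions agree, and an operation $q$ of positive arity acts as $\alpha(q):=\alpha_h(q)$. Since $F(\mathcal P(0))$ is initial, $H$ also gives an additive bijection $\alpha:\mathcal Q(0)\to\mathcal P(0)$. By naturality, the constants $q$ and $\alpha(q)$ agree in every algebra. Operations are determined by their action on algebras, so $\alpha$ is an isomorphism of operads and $F\cong\alpha^*$.

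For uniqueness, let $\theta:\alpha^*f_M\to\alpha'^*f_{M'}$ be an isomorphism. On tangent equivalences it gives an isomorphism of bimodules $E\to E'$. Use it to identify $M$ with $M'$, and replace $\mathcal P$ by $\mathcal P^E$. Now $\alpha=\alpha'$ in arity one, and $\theta$ is a polynomial $x+\theta_2+\cdots$ which intertwines $\alpha(q)$ with $\alpha'(q)$ for all $q$. In particular, it commutes with scalars. Since $k$ is infinite, $\theta=x$, and so $\alpha=\alpha'$.

*Case (c).* By (a), we may assume $k$ algebraic over a finite field. A finite presentation is defined over a finite subfield. By (1.2.2), the normalized operad has the form $\mathcal P=k\otimes_{k_0}\mathcal P_0$, where $k_0$ is finite and $\mathcal P_0$ has a finite set $G$ of generators. Include the elements of $k_0$ in $G$ as unary operations.

Since $v$ is almost polynomial and satisfies (2.3.3), there is $N\ge1$ such that, for $j>N$,
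$$\begin{gathered}
v_j(x+y)=v_j(x)+v_j(y),\qquad v_j(rx)=rv_j(x),\\
v_j(p(x_1,\dots,x_n))=0,\qquad p(x_1,\dots,v_j(x_i),\dots,x_n)=0,
\end{gathered}\tag{2.4.1}$$
for all unary $r\in G$, all $p\in G$ of arity $n\ge2$, and all $i$.

Then $z=\sum_{j>N}v_j$ is null. Indeed, in a tree of generators with at least two inputs, follow the path from an input to the root. It passes through unary generators, which commute with $v_j$, until it meets a generator of arity $\ge2$, which kills $v_j$.

Identify $FA$ with $A$ by (2.3.4). Then $\mathcal Q$ becomes an operad of natural operations on $\mathcal P$–algebras. Since $z$ is additive, the two additions agree. As before, $\mathcal Q(0)$ is identified with $\mathcal P(0)$. If $q\in\mathcal Q(n)$ and $p=\alpha_h(q)$, then
$$q^H=p+z\circ p\quad(n\ge2),\qquad q^H=p+z\circ p-p\circ z\quad(n=1).\tag{2.4.2}$$
By (2.4.1), $\mathcal Q$ contains $G$, and hence $\mathcal P_0$. The scalar $\lambda\in\mathcal Q(1)$ acts by the finite sum
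$$\lambda*x=\lambda x+\sum_{j>N}(\lambda^j-\lambda)v_j(x),$$
which equals $\lambda x$ for $\lambda\in k_0$. So the inclusion of $\mathcal P_0$ extends to a morphism of operads
$$\beta:\mathcal P\to\mathcal Q,\qquad\beta(\lambda\otimes p)=\lambda*p .$$
By (2.4.2), $\alpha_h(q)$ is the multilinear component of $q^H$. Thus $\alpha_h\beta=\mathrm{id}$ in positive arities, and $\beta$ is bijective there.

In arity zero, $\beta=1+\zeta$, where $\zeta(\lambda\otimes c)=\sum_{j>N}(\lambda^j-\lambda)v_j(c)$ for $c\in\mathcal P_0(0)$. Let $D$ be the $k$–span of the elements $w(p(c_1,\dots,c_n))$, where $w$ is a composite of unary generators, $p\in G$ has arity $\ge2$, and $c_i\in\mathcal P_0(0)$. All values of operations of arity $\ge2$ on $\mathcal P(0)$ lie in $D$, so the image of $\zeta$ does too. By (2.4.1), $\zeta(D)=0$. Hence $\zeta^2=0$ and $\beta$ is an isomorphism. ∎

**(2.4.3) Corollary.** *Suppose that $\mathcal P(1)=k$ and that (a) or (b) holds. The group of isomorphism classes of autoequivalences of $\mathcal P$–Alg is isomorphic to the group of semilinear automorphisms of $\mathcal P$, modulo the rescalings $p\mapsto\lambda^{n-1}p$, where $p\in\mathcal P(n)$ and $\lambda\in k^\times$.*

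**Proof.** The condition $\operatorname{End}_k(E)\cong k$ forces $M\cong\mathcal P$. The automorphisms of this module are the nonzero scalars, and they act on its endomorphism operad by the rescalings. ∎

**(2.5) Proof of Theorem 0.2.3.** By (1.2.1), only necessity remains. Let $F=f_M$ be an equivalence. For a vector space $V$ we have
$$F(\mathcal P\langle V\rangle)=M\langle V\rangle=\bigoplus_r M(r)\otimes_{\mathbf S_r}V^{\otimes r},$$
naturally in $V$, by [KM, 1.5.4]. So for $X=\mathcal P_+\langle V\rangle$, the algebra $F_+X$ is the part of $M\langle V\rangle$ of positive degree.

We claim that $(F_+X)^{(n)}$ is the part of degree $\ge n$. It is contained in that part because the $\mathcal Q$–action adds degrees. Conversely, the coproduct of $n$ copies of $F_+X$ is $F_+(\mathcal P_+\langle V^{\oplus n}\rangle)$. An element $\xi\otimes y_1\otimes\dots\otimes y_r$ with $r\ge n$ lifts to this coproduct by placing $y_i$ in copy number $\min(i,n)$. The lift is killed by all the $\pi_i$ of the proof of (1.4.1), and the claim follows.

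Put $E=M(1)$, and consider the natural additive map $\eta_A:E\otimes_RA\to FA$. On augmentation kernels it gives $\eta_X:E\otimes_RX\to F_+X$. The claim for $V=k$, $n=2$ shows that $\eta_R$ identifies $E$ with $F_1(R)$. Hence $E$ is a progenerator and $\eta$ is bijective on $R$–modules.

Both functors preserve short exact sequences, so by induction $\eta$ is bijective on nilpotent algebras. Apply this to the quotients $X/X^{(n)}$ of a free algebra. By the claim, $\eta$ is bijective on free $\mathcal P_+$–algebras. Taking multilinear components gives $E\otimes_R\mathcal P(n)\cong M(n)$ for $n\ge1$.

Every $\mathcal P_+$–algebra is a reflexive coequalizer of free ones. Both functors preserve such coequalizers, since they are computed on underlying groups. So $\eta_X$ is always bijective. Take for $X$ the kernel of the first projection $\mathcal P(0)\times\mathcal P(0)\to\mathcal P(0)$. Since $F$ preserves products, we get $E\otimes_R\mathcal P(0)\cong F(\mathcal P(0))=M(0)$. Thus $M\cong E\otimes_R\mathcal P$ is a progenerator.

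Finally, let $\alpha:\mathcal Q\to\mathcal P^E$ be the morphism given by the left action. By (1.2.1), $\alpha^*$ is an equivalence. It commutes with the forgetful functors, so it induces bijections of natural operations $\mathcal Q[x_1,\dots,x_n]\to\mathcal P^E[x_1,\dots,x_n]$. Taking multilinear components shows that $\alpha$ is an isomorphism. ∎

## §3. Frobenius and non–standard equivalences.

In this section $p$ is the characteristic, and $q,q_j$ are powers of $p$.

**(3.1) Centroids and enveloping operads.** The *centroid* $\Gamma(C)$ of an algebra $C$ over an operad $\mathcal T$ is the ring of additive maps $\beta:C\to C$ such that
$$\beta\,t(c_1,\dots,c_n)=t(c_1,\dots,\beta c_i,\dots,c_n)\qquad(t\in\mathcal T(n),\ 1\le i\le n).$$

The *enveloping operad* $\mathcal T_C$ (cf. [F2]) is obtained from $\mathcal T$ by adjoining the elements of $C$ as constants, subject to the relations which hold in $C$. Its algebras are the $\mathcal T$–algebras equipped with a homomorphism from $C$. Its initial algebra is $C$. Every operation of $\mathcal T_C$ is a sum of operations of $\mathcal T$ with constants inserted, so $C$ has the same centroid over both operads.

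**(3.1.1) Lemma.** *Let $\Theta$ be an automorphism of the category $\mathcal T$–Alg. Suppose that the ring $\Gamma(C)$ does not embed in $\Gamma(\Theta C)$. Then $\Theta$ is not standard. The categories $\mathcal T_C$–Alg and $\mathcal T_{\Theta C}$–Alg are isomorphic, but there is no standard equivalence from the first to the second.*

**Proof.** An element of $\Gamma(A)$ acts diagonally on $A^d$ and restricts to an element of $\Gamma(eA^d)$. Since $E\otimes_R-$ is faithful, a standard equivalence $F$ gives an embedding $\Gamma(A)\to\Gamma(FA)$. This proves the first assertion. The isomorphism of categories is induced by $\Theta$. Any equivalence between them takes the initial algebra $C$ to the initial algebra $\Theta C$, so it cannot be standard. ∎

**(3.2) Finite fields.** Let $k=\mathbf F_q$. Let $\mathcal T$ be the operad of commutative associative $k$–algebras with unit, equipped with an arbitrary $k$–linear operator $D$. The Frobenius map $\operatorname{Fr}(x)=x^q$ is $k$–linear and natural. So
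$$\Theta(A,D)=(A,D+\operatorname{Fr})$$
is an automorphism of $\mathcal T$–Alg.

Take $C=(\mathbf F_{q^2},0)$. An element of $\Gamma(C)$ or $\Gamma(\Theta C)$ is multiplication by some $s\in\mathbf F_{q^2}$. For $C$, any $s$ is allowed. For $\Theta C$, commutation with $\operatorname{Fr}$ means $s^q=s$. Hence
$$\Gamma(C)=\mathbf F_{q^2},\qquad\Gamma(\Theta C)=\mathbf F_q,$$
and (3.1.1) applies. The operads $\mathcal T_C$ and $\mathcal T_{\Theta C}$ are unital and finitely presented. This proves the assertion of Theorem 0.2.2 about finite fields.

**(3.3) Algebraic extensions of finite fields.** Let $K=\overline{\mathbf F}_p$. A $K$–linear operad is linear over every subfield of $K$, with the same algebras and the same standard equivalences. So it suffices to prove the remaining assertions of Theorem 0.2.2 over $K$.

Put $q_j=p^{\,j!}$ for $j\ge1$. Each $\lambda\in K$ satisfies $\lambda^{q_j}=\lambda$ for all large $j$. Let $\mathcal T$ be the $K$–linear operad generated by symmetric operations $m_j$ of arity $q_j$ and by unary operations $D_\lambda$, $\lambda\in K$, with the relations
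$$m_i\circ_1m_j=0,\qquad D_\lambda\circ m_j=m_j(D_\lambda,\dots,D_\lambda).$$
Note that $\mathcal T(0)=0$.

In a $\mathcal T$–algebra $A$, put $\tau_j(x)=m_j(x,\dots,x)$. These maps are additive, commute with all $D_\lambda$, and satisfy $\tau_j(\lambda x)=\lambda^{q_j}\tau_j(x)$. Every $m_i$ vanishes when one of its arguments is a value of some $\tau_j$. Define
$$\lambda*x=\lambda x+\sum_{j\ge1}(\lambda^{q_j}-\lambda)\tau_j(x).\tag{3.3.1}$$
The sum is finite, and the expression is additive in $\lambda$ and in $x$. We have $1*x=x$, and $\lambda*(\mu*x)=(\lambda\mu)*x$ because
$$\lambda(\mu^{q_j}-\mu)+(\lambda^{q_j}-\lambda)\mu^{q_j}=(\lambda\mu)^{q_j}-\lambda\mu .$$
So $*$ is a new vector space structure on $A$. The properties just listed show that the $m_j$ and $D_\lambda$ are multilinear for it. We obtain a $\mathcal T$–algebra $\Theta A$. The functor $\Theta$ is an automorphism of $\mathcal T$–Alg; its inverse is given by (3.3.1) with the sign of the sum reversed.

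Let $L=K[\varepsilon]/(\varepsilon^2)$, and let $C$ be the free $L$–module with basis $w_0,w_1,w_2,\dots$. Define $L$–multilinear operations on it by
$$m_j(w_0,\dots,w_0)=w_j,\qquad D_\lambda w_0=\lambda w_0,\qquad D_\lambda w_j=\lambda^{q_j}w_j\quad(j\ge1),$$
with $m_j$ zero on all other tuples of basis vectors. Then $C$ is a $\mathcal T$–algebra. Multiplication by $\varepsilon$ is a nonzero element of $\Gamma(C)$ with square zero.

**(3.3.2) Lemma.** *If $\beta\in\Gamma(\Theta C)$ and $\beta^2=0$, then $\beta=0$.*

**Proof.** Let $s\in L$ be the coefficient of $w_0$ in $\beta(w_0)$. For $c\in L$, apply $\beta$ to $cw_j=m_j(w_0,cw_0,w_0,\dots,w_0)$, first through the first argument and then through the second. This gives
$$\beta(cw_j)=scw_j\quad(j\ge1),\qquad\beta(cw_0)=scw_0+\sum_{j\ge1}\delta_j(c)w_j,$$
where, for each $c$, only finitely many $\delta_j(c)\in L$ are nonzero.

The map $\beta$ commutes with the unary operation $y\mapsto\lambda*y-D_\lambda y$ of $\Theta C$, which is
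$$\sum_{j\ge0}y_jw_j\ \longmapsto\ \sum_{j\ge1}(\lambda^{q_j}-\lambda)(y_0^{q_j}-y_j)w_j .$$
Evaluate this commutation at $cw_0$, and compare the coefficients of $w_j$ for some $\lambda\notin\mathbf F_{q_j}$. We get
$$\delta_j(c)=(s^{q_j}-s)c^{q_j}.$$
From $\beta^2(w_1)=0$ we have $s^2=0$. So $\delta_j(1)=-s$ for every $j$, which forces $s=0$. Then all $\delta_j$ vanish and $\beta=0$. ∎

Thus $\Gamma(C)$ does not embed in $\Gamma(\Theta C)$. By (3.1.1), $\Theta$ is a non–standard autoequivalence of $\mathcal T$–Alg, and $\mathcal P=\mathcal T_C$, $\mathcal Q=\mathcal T_{\Theta C}$ are the required operads. This completes the proof of Theorem 0.2.2.

## References

[BH] M. Blans, G. Heuts. *A characterization of the spectral Lie operad.* arXiv:2606.17313.

[CG] G. Caviglia, J. J. Gutiérrez. *On Morita weak equivalences of simplicial algebraic theories and operads.* arXiv:1808.09045.

[Cl] D. A. Clark. *On the Goodwillie derivatives of the identity in structured ring spectra.* arXiv:2004.02812.

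[Du] J. J. Dukarm. *Morita equivalence of algebraic theories.* Colloq. Math. 55 (1988), 11–17.

[F1] B. Fresse. *Lie theory of formal groups over an operad.* J. Algebra 202 (1998), 455–511.

[F2] B. Fresse. *Modules over operads and functors.* Lecture Notes in Math. 1967, Springer, 2009.

[KM] M. Kapranov, Yu. Manin. *Modules and Morita theorem for operads.* Amer. J. Math. 123 (2001), 811–838.

[La] M. Lazard. *Lois de groupes et analyseurs.* Ann. Sci. École Norm. Sup. 72 (1955), 299–400.

[Mal] C. Malin. *Unstable 1–semiadditivity as classifying Goodwillie towers.* arXiv:2506.11245.

[Mc] R. McKenzie. *An algebraic version of categorical equivalence for varieties and more general algebraic categories.* In: Logic and Algebra, Dekker, 1996, 211–243.

[Mo] K. Morita. *Duality for modules and its applications to the theory of rings with minimum condition.* Sci. Rep. Tokyo Kyoiku Daigaku, Sect. A, 6 (1958), 83–142.

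[MPP] G. Mashevitzky, B. Plotkin, E. Plotkin. *Automorphisms of the category of free Lie algebras.* arXiv:math/0210187.

[PZ] B. Plotkin, G. Zhitomirski. *On automorphisms of categories of free algebras of some varieties.* arXiv:math/0501331.

[RVV] Ü. Reimaa, T. Van der Linden, C. Vienne. *Associativity and the cosmash product in operadic varieties of algebras.* Illinois J. Math. 67 (2023), 563–598.

[St] A. E. Stanculescu. *A remark on the Morita theorem for operads.* Arch. Math. (Brno) 47 (2011), 139–150.

[Ts] A. Tsurkov. *Strongly stable automorphisms of the categories of the finitely generated free algebras of the some varieties of linear algebras.* arXiv:1210.6406.
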